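# Specht modules are derived RSK modules: a proof by row removal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurevich proved that the sign twist of a restricted graded Specht module in type $A_\infty$ is a derived RSK module, and identified its head. We give a short elementary proof, valid over any field. Removing the longest first rows of the components of largest charge leaves a single term in the Mackey formula. This shows by induction that the twisted Specht module is a quotient of a proper standard module. The RSK transform and the grading shift are then computed directly.

## 1. Introduction

The main theorem of [G2] (Theorem 1.1, stated precisely as Theorem 7.7) attaches a multisegment $\mathfrak m$ to a $\kappa$-restricted multipartition $\mu$. It asserts that, for some weight $\gamma$, there are graded isomorphisms
$$\Gamma(\mathfrak m,\gamma)\cong S_\kappa(\mu)^{\rm sgn},\qquad D_\kappa(\mu)^{\rm sgn}\cong L_{\mathfrak m}.$$
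Here $\Gamma(\mathfrak m,\gamma)$ is a derived RSK module, $S_\kappa(\mu)$ is a Specht module with head $D_\kappa(\mu)$, and $L_{\mathfrak m}$ is the simple module labelled by $\mathfrak m$.

**Previous work.** The only proof of the full statement that I know is Gurevich's. Its combinatorial part is short. Its identification of the head and of the grading rests on four substantial inputs:

1. The Gurevich–Lapid theorem for $p$-adic $GL_n$ [GL], transported to quiver Hecke algebras by the Bernstein and Rouquier equivalences.
2. The theorem of [G1] that RSK produces normal sequences, in the sense of the $R$-matrix theory of Kashiwara and Kim [KK].
3. The theory of crystal derivatives and their effect on normal sequences [G2, §§3, 5].
4. The theorem that restricted Specht modules have simple self-dual heads [A, BK2].

The ungraded identification of the head, for affine Hecke algebras, is due to Vazirani [V, Theorem 3.4]. Her proof builds on her computation of the crystal operators on simple modules. Kang and Park [KP] gave a related construction of the graded simple modules from tableaux.

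**What is new.** We prove the full graded theorem without any of these results. The representation theory consists of a short generation lemma (Lemma 2) and one application of the Mackey formula (Proposition 3). These give a degree-zero surjection from the proper standard module onto $S_\kappa(\mu)^{\rm sgn}$. In [G2, Proposition 7.10] this surjection is a consequence of the main theorem. Here it is the starting point.

We quote only the three foundational facts of §3: the classification that defines $L_{\mathfrak m}$, the Mackey formula, and the construction of Specht modules. None of them involves the restricted condition or RSK. We do not reprove the results of [G2] on arbitrary derived RSK modules, which the main theorem turns out not to need.

**Credit.** The padding in §5 is Gurevich's [G2, Proposition 7.5, Lemma 7.6], and we include its proof. The agreement of the two grading shifts is remarked on in the introduction of [G1]. Splitting off an extreme segment is a familiar device in the $p$-adic theory [Z, LM]. For row and column removal for homomorphisms between Specht modules, see [FS].

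## 2. Definitions and statement

### Modules

Fix any field; in [G2] it is $\mathbb C$. Let $Q_+=\bigoplus_{x\in\mathbb Z}\mathbb Z_{\ge0}\alpha_x$. The form $(\alpha_x,\alpha_y)$ equals $2$ if $x=y$, equals $-1$ if $|x-y|=1$, and vanishes otherwise. Write $\beta(x)$ for the coefficient of $\alpha_x$ in $\beta$. A *word* is a finite sequence of integers, called *letters*. The word $(x_1,\dots,x_n)$ has *weight* $\alpha_{x_1}+\dots+\alpha_{x_n}$.

Let $R(\beta)$ be the quiver Hecke algebra of type $A_\infty$ [KMR, §3.1]. It is generated by idempotents $1_w$, one for each word $w$ of weight $\beta$, and by elements $y_r,\psi_r$. The twist $M^{\rm sgn}$ is taken along the isomorphism $1_w\mapsto 1_{-w}$, $y_r\mapsto-y_r$, $\psi_r\mapsto-\psi_r$.

Modules are finite-dimensional and graded, and $M\langle k\rangle_n=M_{n-k}$. Maps have degree zero unless we say "up to shift". We call $w$ a *word of $M$* if $1_wM\ne0$.

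The induction product $M\circ N$ is exact in each factor and commutes with sgn. For an $R(\beta)$-module $M$, let $\operatorname{Res}_\alpha M$ be the sum of the spaces $1_wM$ over all words $w$ having a prefix of weight $\alpha$. It is an $R(\alpha)\otimes R(\beta-\alpha)$-module. If $\operatorname{Res}_\alpha M\cong A\boxtimes B$ and this subspace generates $M$, then the action map is a surjection $A\circ B\to M$.

### Multisegments

A *segment* is an integer interval $\Delta=[b,e]$ with *beginning* $b$ and *end* $e\ge b$. We also write $\Delta$ for its weight $\alpha_b+\dots+\alpha_e$. Let $L_\Delta$ be the one-dimensional module in degree $0$ with word $w(\Delta)=(e,e-1,\dots,b)$.

A *multisegment* is a finite formal sum of segments. Order segments by increasing end, putting longer segments first when the ends are equal. If $\mathfrak n=t_1\Delta_1+\dots+t_k\Delta_k$, with distinct segments in this order, the *proper standard module* is
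$$K(\mathfrak n)=L_{\Delta_1}^{\circ t_1}\circ\dots\circ L_{\Delta_k}^{\circ t_k}\Big\langle \tbinom{t_1}2+\dots+\tbinom{t_k}2\Big\rangle .$$
Its head is denoted $L_{\mathfrak n}$. For $\mathfrak n=0$, both modules are the unit for $\circ$.

### Derived RSK modules

Write $[b,e]\ll[b_1,e_1]$ if $b<b_1$ and $e<e_1$. A *ladder* is a multisegment whose segments form a chain for $\ll$. The *depth* of a segment $\Delta$ of $\mathfrak n$ is the largest $k$ for which $\mathfrak n$ contains a chain $\Delta\ll\Delta_1\ll\dots\ll\Delta_k$.

The segments of a given depth are nested, say $[b_1,e_1]\supseteq\dots\supseteq[b_m,e_m]$. One step of RSK puts $[b_m,e_1]$ into a ladder $\mathfrak l_1$ and puts $[b_1,e_2],\dots,[b_{m-1},e_m]$ into a remainder. It does this for every depth. Repeating with the remainder until it is empty gives $\operatorname{RSK}(\mathfrak n)=(\mathfrak l_1,\dots,\mathfrak l_\omega)$.

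Put $[b,e]'=[b+1,e]$, read as $0$ if $b=e$, and put $[b,e]^+=[b-1,e]$. Put $\partial(\alpha_x)=[x,x]$. Extend all three maps additively. Let $|\mathfrak l|$ be the number of segments of $\mathfrak l$. Let $C'(\mathfrak l_i,\mathfrak l_j)$ be the number of pairs $(\Delta,\Theta)\in\mathfrak l_i\times\mathfrak l_j$ such that the beginning of $\Delta$ equals the end of $\Theta$.

If $\operatorname{RSK}(\mathfrak m^++\partial\gamma)=(\mathfrak l_1,\dots,\mathfrak l_\omega)$, the *derived RSK module* is
$$\Gamma(\mathfrak m,\gamma)=L_{\mathfrak l_1'}\circ\dots\circ L_{\mathfrak l_\omega'}\langle d\rangle,\qquad d=\sum_{i<j}\big(|\mathfrak l_j|-C'(\mathfrak l_i,\mathfrak l_j)\big).\tag{1}$$

*Remark on the shift.* In [G2] the shift is the one that makes the head self-dual, and the proof of the main theorem there uses only this property. It is written as $a(\lambda)-C(P',Q)$, with $\lambda=(|\mathfrak l_1|,|\mathfrak l_2|,\dots)$. Formula (1) is that expression with two misprints in §6.1 of the arXiv text corrected.

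- We use the identity $C(P',Q)=\sum_{i<j}C'(\mathfrak l_i,\mathfrak l_j)$ stated there, rather than the displayed definition of $C$, which disagrees with it.
- We take $a(\lambda)=\sum_j(j-1)\lambda_j$, which is half the printed value. The printed value would give $\Gamma(2[0,0],0)=L_{[0,0]}^{\circ2}\langle2\rangle$, whereas the self-dual shift is $\langle1\rangle$.

We prove both that (1) gives the required isomorphism and that the resulting head is self-dual. So the theorem holds whether the shift is defined by (1) or by self-duality.

### The theorem

Let $\kappa=(k_1\ge\dots\ge k_l)$ be a sequence of integers and $\mu=(\mu^1,\dots,\mu^l)$ a multipartition. Empty components are allowed. We call $\mu$ *$\kappa$-restricted* if
$$\mu^i_{a+k_i-k_{i+1}}\le\mu^{i+1}_a\qquad(1\le i<l,\ a\ge1).$$
Let $S_\kappa(\mu)$ be the graded row Specht module of [KMR], inflated to the quiver Hecke algebra, and let $D_\kappa(\mu)$ be its head.

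Put $c_i=-k_i$, so that $c_1\le\dots\le c_l$. With $\ell(\mu^i)$ the number of nonzero rows of $\mu^i$, put
$$\mathfrak m_i=\sum_{a=1}^{\ell(\mu^i)}[\,c_i+a-\mu^i_a,\ c_i+a-1\,],\qquad \mathfrak m=\mathfrak m_1+\dots+\mathfrak m_l .$$

**Theorem.** *Let $\mu$ be $\kappa$-restricted. Choose an integer $N\ge c_l$ that is at least as large as every end in $\mathfrak m$, and put*
$$\gamma=\sum_{i=1}^l\ \sum_{e=c_i+\ell(\mu^i)}^{N}\alpha_e .$$
*Then there are isomorphisms of graded modules*
$$\Gamma(\mathfrak m,\gamma)\cong S_\kappa(\mu)^{\rm sgn},\qquad D_\kappa(\mu)^{\rm sgn}\cong L_{\mathfrak m}.$$

We use the following picture throughout. Label the node in row $a$ and column $x$ of $\mu^i$ by $c_i+a-x$. The segments of $\mathfrak m_i$ are then the label sets of the rows of $\mu^i$. Let $\beta_i$ be their total weight.

For $e\ge c_i$, put $\rho_i(e)=\mu^i_{e-c_i+1}$. This is the length, possibly zero, of the row of $\mu^i$ whose first label is $e$. The restricted condition becomes
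$$\rho_i(e)\le\rho_{i+1}(e)\qquad(e\ge c_{i+1}).\tag{2}$$

## 3. Three standard facts

**(F1) Classification** [KR2, Theorem 7.2]. The module $L_{\mathfrak n}$ is simple and self-dual. Up to shift, it occurs exactly once as a composition factor of $K(\mathfrak n)$. Every simple module is a shift of a unique $L_{\mathfrak n}$.

A product $L_{\Delta_1}\circ\dots\circ L_{\Delta_k}$ is generated by a vector with word $w(\Delta_1)\cdots w(\Delta_k)$. Hence each of its nonzero quotients has this word. In particular, $L_{\mathfrak n}$ has the word $w(\mathfrak n)$ obtained by concatenating the words of its segments in the standard order.

**(F2) Shuffle lemma and Mackey formula** [KL, Lemma 2.20 and Proposition 2.18, iterated]. The words of $M_1\circ\dots\circ M_p$ are the shuffles of words of the $M_i$.

If $M_i$ is an $R(\eta_i)$-module, then $\operatorname{Res}_\alpha(M_1\circ\dots\circ M_p)$ has a filtration with factors indexed by the decompositions $\alpha=\delta_1+\dots+\delta_p$ in $Q_+$. A factor vanishes if some $\operatorname{Res}_{\delta_i}M_i$ vanishes. If $\operatorname{Res}_{\delta_i}M_i\cong A_i\boxtimes B_i$ for all $i$, the factor is
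$$(A_1\circ\dots\circ A_p)\boxtimes(B_1\circ\dots\circ B_p)\Big\langle-\sum_{i<j}(\eta_i-\delta_i,\delta_j)\Big\rangle .$$

**(F3) Construction of Specht modules.** A level-one Specht module is simple and has a seminormal form [BK1, §5; KR1]. For $V_i=S_{k_i}(\mu^i)^{\rm sgn}$, this form is as follows.

- There is a basis $v_T$, in degree $0$, indexed by the standard tableaux $T$ of shape $\mu^i$.
- The word of $v_T$ lists the labels of the nodes containing $1,2,\dots$.
- Each $y_r$ acts as zero. Also $\psi_rv_T=v_{s_rT}$ if the tableau $s_rT$, obtained by swapping $r$ and $r+1$, is standard, and $\psi_rv_T=0$ otherwise.

(The sign introduced by the twist is absorbed by multiplying $v_T$ by the sign of $T$.)

For every multipartition, restricted or not, [KMR, Theorem 8.2] gives
$$S_\kappa(\mu)\cong S_{k_1}(\mu^1)\circ\dots\circ S_{k_l}(\mu^l)\Big\langle \deg T^\mu-\sum_i\deg T^{\mu^i}\Big\rangle .$$
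This reflects the fact that each defining relation of a Specht module involves only one component. Here $T^\mu$ is the tableau filled along successive rows. Its degree is computed by adding the nodes in that order. Each node contributes the number of addable nodes of the same residue strictly below it, minus the number of such removable nodes. Later components count as lower, and residues are the negatives of our labels.

Let us evaluate this shift. When a node of $\mu^i$ has just been added, there are no removable nodes below it. The addable nodes below it are the first node of the next row, which has a larger label, and the first nodes of the components $j>i$, which have labels $c_j$. Therefore $\deg T^{\mu^i}=0$, and
$$S_\kappa(\mu)^{\rm sgn}\cong V_1\circ\dots\circ V_l\langle h\rangle,\qquad h=\sum_{i<j}\beta_i(c_j).\tag{3}$$

## 4. Row removal

The first lemma is classical [Z]. We include a proof from (F1) and (F2).

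**Lemma 1.** *If $\Theta\subseteq\Delta$ are segments, then $L_\Theta\circ L_\Delta\cong L_\Delta\circ L_\Theta$ up to shift.*

*Proof.* Write $\Delta=[b,e]$ and $\Theta=[b_1,e_1]$. Let $L_{\mathfrak n}$ be, up to shift, a composition factor of either product. Then $w(\mathfrak n)$ is a shuffle of $w(\Delta)$ and $w(\Theta)$.

In $w(\mathfrak n)$, no larger letter precedes the first letter of a segment word. In a shuffle of two strictly decreasing words, at most two positions have this property. So $\mathfrak n$ has at most two segments. Comparing weights, $\mathfrak n$ is $\Delta+\Theta$ or $[b,e_1]+[b_1,e]$.

The second option differs from the first only if $b<b_1$ and $e_1<e$. In that case $b$ precedes $e$ in $w(\mathfrak n)$. This is impossible, since both letters must come from $w(\Delta)$.

Thus every composition factor of either product is a shift of $L_{\Delta+\Theta}$. One of the products is a shift of $K(\Delta+\Theta)$, so it is simple by (F1). The other has the same dimension, so it too is a shift of $L_{\Delta+\Theta}$. ∎

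**Lemma 2.** *Let $M\ne0$ be an $R(\beta)$-module all of whose words begin with the letter $c$. Let $b$ be the smallest letter occurring in $\beta$, and put $t=\beta(b)$ and $\Delta=[b,c]$. Then $\operatorname{Res}_{t\Delta}M$ generates $M$.*

*Proof.* Ignore shifts. If the claim fails, $M$ has a simple quotient $L_{\mathfrak n}$ with $\operatorname{Res}_{t\Delta}L_{\mathfrak n}=0$.

Exactly $t$ segments of $\mathfrak n$ have beginning $b$. Let $[b,e]$ be one of them. Every segment before it in $K(\mathfrak n)$ has end at most $e$ and beginning at least $b$, so is contained in $[b,e]$. By Lemma 1, we can move $L_{[b,e]}$ to the front of $K(\mathfrak n)$. Hence $L_{\mathfrak n}$ has a word beginning with $e$, which forces $e=c$.

So all $t$ of these segments equal $\Delta$. Moving them all to the front shows that $L_{\mathfrak n}$ has a word beginning with $t$ copies of $w(\Delta)$. This contradicts $\operatorname{Res}_{t\Delta}L_{\mathfrak n}=0$. ∎

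**Proposition 3.** *If $\mu$ is $\kappa$-restricted, there is a degree-zero surjection*
$$K(\mathfrak m)\twoheadrightarrow V_1\circ\dots\circ V_l\langle h\rangle .$$

*Proof.* We use induction on the number of nodes, for all $l$ and $\kappa$ at once. The case of no nodes is trivial. Deleting an empty first component changes neither side, so assume $\mu^1\neq\varnothing$.

*Step 1: the rows to remove.* Put $c=c_1$, and let $p$ be the largest index with $c_p=c$. By (2),
$$1\le\mu^1_1\le\dots\le\mu^p_1 .$$
So the indices $i\le p$ with $\mu^i_1=\mu^p_1$ form an interval $J=\{p-t+1,\dots,p\}$. Put $b=c-\mu^p_1+1$ and $\Delta=[b,c]$. In the first $p$ components, $b$ is the smallest label. It occurs exactly $t$ times there, at the last node of the first row of each $\mu^i$ with $i\in J$.

For each $i\in J$, delete the first row of $\mu^i$ and replace $c_i$ by $c+1$. Leave the other components unchanged, and mark the new data with bars. The surviving nodes keep their labels. The $\bar c_i$ are still weakly increasing, and each function $\bar\rho_i$ is a restriction of $\rho_i$. Hence (2) still holds, and $\bar\mu$ is restricted.

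The segment $\Delta$ is the first segment of $\mathfrak m$ in the standard order. It has multiplicity $t$, and $\bar{\mathfrak m}=\mathfrak m-t\Delta$. Thus
$$K(\mathfrak m)=L_\Delta^{\circ t}\circ K(\bar{\mathfrak m})\big\langle\tbinom t2\big\rangle .\tag{4}$$

*Step 2: a single Mackey term.* Let $M=V_1\circ\dots\circ V_p$. All its words begin with $c$, so $\operatorname{Res}_{t\Delta}M$ generates $M$ by Lemma 2.

Consider a nonzero Mackey factor of $\operatorname{Res}_{t\Delta}M$, indexed by $t\Delta=\delta_1+\dots+\delta_p$. By (F3), each $\delta_i$ is the weight of a Young subdiagram of $\mu^i$. Together these subdiagrams contain all $t$ nodes labelled $b$. Hence they contain the whole first row of $\mu^i$ for each $i\in J$. These rows already have total weight $t\Delta$. So $\delta_i=\Delta$ for $i\in J$, and $\delta_i=0$ otherwise.

For $i\in J$, the space $\operatorname{Res}_\Delta V_i$ is spanned by the $v_T$ for which the first row of $T$ is $1,\dots,\mu^i_1$. By (F3), it is isomorphic to $L_\Delta\boxtimes\bar V_i$. Therefore
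$$\operatorname{Res}_{t\Delta}M\cong L_\Delta^{\circ t}\boxtimes(\bar V_1\circ\dots\circ\bar V_p)\langle-\sigma\rangle,\qquad \sigma=\sum_{j\in J}\sum_{i<j}(\bar\beta_i,\Delta).$$
Taking the action map and multiplying on the right by $V_{p+1}\circ\dots\circ V_l$ gives a surjection
$$L_\Delta^{\circ t}\circ\bar V_1\circ\dots\circ\bar V_l\langle h-\sigma\rangle\twoheadrightarrow V_1\circ\dots\circ V_l\langle h\rangle .\tag{5}$$

*Step 3: the degree.* Compare $h=\sum_{i<j}\beta_i(c_j)$ with $\bar h=\sum_{i<j}\bar\beta_i(\bar c_j)$. The terms with $j\le p-t$ are unchanged. So are those with $j>p$, because then $c_j\notin\Delta$.

For any weight $\eta$,
$$(\eta,\Delta)=\eta(b)-\eta(b-1)+\eta(c)-\eta(c+1).$$
For $i\le p$ we have $\bar\beta_i(b)=\bar\beta_i(b-1)=0$, so $(\bar\beta_i,\Delta)=\bar\beta_i(c)-\bar\beta_i(c+1)$. Also, $\beta_i(c)-\bar\beta_i(c)$ is $1$ for $i\in J$ and $0$ otherwise. Hence
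$$h-\bar h=\sum_{j\in J}\sum_{i<j}\big(\beta_i(c)-\bar\beta_i(c+1)\big)=\sigma+\tbinom t2 .$$

The source of (5) is therefore
$$L_\Delta^{\circ t}\circ\big(\bar V_1\circ\dots\circ\bar V_l\langle\bar h\rangle\big)\big\langle\tbinom t2\big\rangle .$$
By induction and (4), this is a quotient of $K(\mathfrak m)$. ∎

## 5. Proof of the theorem

**The head.** By Proposition 3 and (3), $S_\kappa(\mu)^{\rm sgn}$ is a nonzero quotient of $K(\mathfrak m)$. Its head is therefore the simple self-dual module $L_{\mathfrak m}$. Since sgn is an equivalence, $D_\kappa(\mu)^{\rm sgn}\cong L_{\mathfrak m}$.

The case $l=1$ of Proposition 3 shows that the simple module $V_i$ is isomorphic to $L_{\mathfrak m_i}$. Thus (3) becomes
$$S_\kappa(\mu)^{\rm sgn}\cong L_{\mathfrak m_1}\circ\dots\circ L_{\mathfrak m_l}\langle h\rangle .\tag{6}$$

**The RSK transform.** Put
$$\mathfrak l_i=\sum_{e=c_i}^N[\,e-\rho_i(e),\,e\,],\qquad \mathfrak n=\mathfrak l_1+\dots+\mathfrak l_l .$$
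Each $\mathfrak l_i$ is a nonempty ladder, because $\rho_i$ is weakly decreasing. By construction, $\mathfrak l_i'=\mathfrak m_i$ and $\mathfrak n=\mathfrak m^++\partial\gamma$.

A segment of $\mathfrak n$ with end $e$ has depth $N-e$. Indeed, its own ladder supplies a chain of that length, and no chain is longer, since ends increase strictly along a chain and are at most $N$.

So segments of equal depth have equal ends. The RSK step therefore alters no segment, and simply moves the shortest segment with each end into the first ladder. Every end in $\mathfrak n$ occurs in $\mathfrak l_1$, and by (2) the segment of $\mathfrak l_1$ with that end is a shortest one. The step thus produces $\mathfrak l_1$, with remainder $\mathfrak l_2+\dots+\mathfrak l_l$. Induction on $l$ gives
$$\operatorname{RSK}(\mathfrak n)=(\mathfrak l_1,\dots,\mathfrak l_l),\qquad\text{so}\qquad\Gamma(\mathfrak m,\gamma)=L_{\mathfrak m_1}\circ\dots\circ L_{\mathfrak m_l}\langle d\rangle .\tag{7}$$

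**The shift.** Let $i<j$. The ends in $\mathfrak l_j$ are $c_j,\dots,N$, each occurring once, and those in $\mathfrak l_i$ are $c_i,\dots,N$. Hence
$$|\mathfrak l_j|=\#\{[b,e]\in\mathfrak l_i: e\ge c_j\},\qquad C'(\mathfrak l_i,\mathfrak l_j)=\#\{[b,e]\in\mathfrak l_i: b\ge c_j\}.$$
Their difference counts the segments $[b,e]$ of $\mathfrak l_i$ with $b<c_j\le e$. Equivalently, it counts the segments of $\mathfrak l_i'=\mathfrak m_i$ that contain $c_j$. This number is $\beta_i(c_j)$.

Summing over $i<j$ gives $d=h$. By (6) and (7), $\Gamma(\mathfrak m,\gamma)\cong S_\kappa(\mu)^{\rm sgn}$ as graded modules. ∎
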